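# Exact Quasi-Isotropic Cosmologies with Bulk Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Quasi-Isotropic Solution with bulk viscosity has so far been known as a two-term formal expansion. We prove that, below a critical viscosity, every smooth 3-metric is the limit at the singularity of an exact solution of the Einstein equations, asymptotic to that expansion continued to all orders. At and above the critical value, only metrics of constant curvature can occur. The result covers both Eckart's theory, which is not hyperbolic, and a fluid with finite relaxation time. We also show that, unlike a perfect fluid, Eckart's radiation fluid generically leaves the singularity with non-zero vorticity.

## 1. Introduction

The Einstein equations admit singularities at which the Universe contracts isotropically while its spatial geometry stays arbitrary. Lifshitz and Khalatnikov [1] found this Quasi-Isotropic (QI) Solution as a formal series for radiation, and it was extended to $p=w\rho$ in [2]. For perfect fluids, exact solutions are known to exist. This is due to Newman and Claudel for $w=1/3$ [3], to Anguige and Tod for $0<w\le1$ [4], and to Heinzle and Sandin for $w>1$ with analytic data [5].

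Carlevaro and Montani [6] added to radiation a bulk viscosity $\zeta=\zeta_0\sqrt\rho$; their result is reviewed by Montani, Carlevaro, Cianfrani and Lacquaniti [7]. They obtained the first two terms, $h_{ij}=t^xa_{ij}+t^2b_{ij}$, and found the second to be a small correction only for $\zeta_0<2/(3\sqrt3)$. Later work on inhomogeneous viscous cosmologies includes formal gradient expansions [8] and linear perturbations with shear stresses [9]. To our knowledge, no exact solution with the asymptotics of [6, 7] and an arbitrary $a_{ij}$ has been shown to exist.

Two obstacles prevent a direct extension of [4]. Eckart's equations are not hyperbolic, and they are violently unstable in frames moving relative to the fluid [10]. Moreover, the construction of [4] uses slices orthogonal to the flow, and we will see that a viscous flow in general has none.

Section 2 states the result and proves that the bound on $\zeta_0$ is necessary. Section 3 builds the expansion to all orders. Section 4 constructs the exact solutions, by treating the equations as a symmetric positive system instead of a Cauchy problem. Section 5 computes the vorticity.

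## 2. The viscous Quasi-Isotropic model

In units $8\pi G=c=1$, we consider
$$R_{\mu\nu}-\tfrac12g_{\mu\nu}R^\alpha_\alpha=T_{\mu\nu}=(\rho+P)u_\mu u_\nu+Pg_{\mu\nu},\qquad P=w\rho+\Pi, \tag{1}$$
$$\tau_0\,\rho^{-1/2}u^\mu\partial_\mu\Pi+\Pi=-\zeta_0\,\rho^{1/2}\theta,\qquad\theta=\nabla_\mu u^\mu, \tag{2}$$
with constants $0<w\le1$, $\zeta_0>0$ and $\tau_0\ge0$. The model of [6, 7] is Eckart's, $\tau_0=0$, with $w=1/3$. For $\tau_0>0$, eq. (2) is the truncated Israel–Stewart law, with the scaling of the relaxation time proposed in [11].

Let $\Sigma$ be a closed orientable 3-manifold, with points $y$. In a synchronous frame we write
$$ds^2=-dt^2+t^x\gamma_{ij}\,dy^idy^j,\qquad \ell=x/2,\qquad q=2-x,\qquad z=t^q,\qquad D=t\partial_t,$$
where $x>0$ is a constant. We also set
$$(\hat\rho,\hat\Pi,\hat P)=t^2(\rho,\Pi,P),\qquad\hat\theta=t\theta,\qquad u_i=tU_i,\qquad K^i_j=\ell\delta^i_j+\tfrac12\gamma^{il}D\gamma_{lj}.$$
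Indices are moved with $\gamma$, so that $u^0=(1+z|U|^2)^{1/2}$. With $K=K^i_i$, eqs. (1) and (2) read, without approximation,
$$\tfrac12\big(zR[\gamma]+K^2-K^i_jK^j_i\big)=\hat\rho+z(\hat\rho+\hat P)|U|^2, \tag{3a}$$
$$\nabla_jK^j_i-\partial_iK=-(\hat\rho+\hat P)u^0U_i, \tag{3b}$$
$$(D-1+K)K^i_j+zR^i_j[\gamma]=z(\hat\rho+\hat P)U^iU_j+\tfrac12(\hat\rho-\hat P)\delta^i_j, \tag{3c}$$
$$\tau_0\hat\rho^{-1/2}\big[u^0(D-2)+zU^i\partial_i\big]\hat\Pi+\hat\Pi+\zeta_0\hat\rho^{1/2}\hat\theta=0, \tag{3d}$$
where $\hat\theta=(D+K)u^0+z\nabla_iU^i$.

Let $a$ be a smooth Riemannian metric on $\Sigma$. We call a solution on $(0,t_0)\times\Sigma$ *QI with limit $a$* if, for some $x>0$ and uniformly as $t\to0$:

- $\gamma\to a$ in $C^2(\Sigma)$, while $D\gamma\to0$ and $D^2\gamma\to0$;
- $\hat\rho\to\rho_0>0$ and $\hat\Pi\to\Pi_0\le0$, with $\rho_0,\Pi_0$ constant;
- $z|U|^2\to0$, $\hat\theta\to3\ell$ and $t^3u^\mu\partial_\mu\Pi\to-2\Pi_0$.

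The sign of $\Pi_0$ is automatic when $\tau_0=0$. Below, $R$, $\mathring R$ and $\Delta$ denote the scalar curvature, the traceless Ricci tensor and the Laplacian of $a$.

**Theorem.** *Let*
$$\zeta_0^*=\frac{1+3w}{3\sqrt3}\Big(1-\frac{2\tau_0}{\sqrt3}\Big). \tag{4}$$

*(i) Suppose $\zeta_0<\zeta_0^*$. For every $a$ and every integer $k\ge3$, there is an exact QI solution of class $C^k$ with limit $a$. It has $x<2$ and admits the asymptotic expansion*
$$(\gamma,\hat\rho,\hat\Pi,U)\sim(a,\rho_0,\Pi_0,0)+\sum_{n\ge1}z^n(\gamma_n,\rho_n,\Pi_n,U_n), \tag{5}$$
*whose coefficients are uniquely determined by $a$. For every $n$, the remainder after order $n$ is $O(z^{n+1})$, together with its $D$- and space derivatives up to order $k$. If $\tau_0>0$, one can take $k=\infty$.*

*(ii) Suppose $\zeta_0\ge\zeta_0^*$. A QI solution with limit $a$ can exist only if $a$ has constant curvature.*

*(iii) For $\tau_0=0$, the solutions in (i) have the vorticity (22) below. For radiation, it is non-zero for an open and dense set of metrics $a$.*

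**The critical viscosity** – Take any QI solution. By (3c), $zR^i_j[\gamma]$ tends to a constant multiple of $\delta^i_j$. If $x\ge2$, then $1/z$ has a finite limit, so $a$ is an Einstein metric. In three dimensions this means constant curvature.

If $x<2$, then $z\to0$, and the limits of (3a), (3c) and (3d) give
$$\rho_0=3\ell^2,\qquad\rho_0+P_0=x,\qquad\beta m=\sqrt3\,\zeta_0. \tag{6}$$
Here $P_0=w\rho_0+\Pi_0$ and
$$\beta=-\frac{\Pi_0}{\rho_0}=1+w-\frac4{3x},\qquad m=1-2\tau_*,\qquad\tau_*=\frac{\tau_0}{\sqrt{\rho_0}}=\frac{2\tau_0}{\sqrt3\,x}.$$
Since $\beta\ge0$ and $\zeta_0>0$, both $\beta$ and $m$ are positive. On the range of $x$ where this holds, $\beta m$ increases strictly, starting from zero. At $x=2$ it equals $\sqrt3\,\zeta_0^*$.

Therefore (6) has an admissible root $x<2$ if and only if $\zeta_0<\zeta_0^*$, and the root is unique. This proves (ii). For $w=1/3$ and $\tau_0=0$, we recover the exponent $x=(1-\frac{3\sqrt3}4\zeta_0)^{-1}$ and the threshold of [6, 7]. From now on we assume $\zeta_0<\zeta_0^*$.

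## 3. The expansion to all orders

Let us insert (5) into (3). We split the new metric coefficient as
$$\tfrac12nq\,a^{il}(\gamma_n)_{lj}=(\sigma_n)^i_j+\tfrac13\kappa_n\delta^i_j,$$
with $\sigma_n$ traceless, and define
$$c_n=nq+3\ell-1.$$
Since $\beta>0$ and $w\le1$, we have $3\ell>1$, so $c_n>0$.

Let $\simeq$ denote equality up to terms built from coefficients of index less than $n$ and their space derivatives. The order $z^n$ of (3) is
$$\rho_n-x\kappa_n\simeq0,\qquad xU_n+\operatorname{div}\sigma_n-\tfrac23d\kappa_n\simeq0, \tag{7a}$$
$$c_n\sigma_n\simeq0,\qquad(nq-1+3x)\kappa_n-\tfrac32\big[(1-w)\rho_n-\Pi_n\big]\simeq0, \tag{7b}$$
$$(m+nq\tau_*)\Pi_n+\beta\big(\tfrac12m-\tau_*\big)\rho_n+\beta m\ell\,\kappa_n\simeq0. \tag{7c}$$
Eliminating $\rho_n$ and $\Pi_n$, and using $1-w+\beta=2-4/(3x)$, we find
$$(1+nq)\,\frac{m+nq\tau_*+\frac32x\beta\tau_*}{m+nq\tau_*}\;\kappa_n\simeq0. \tag{8}$$
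The coefficient is positive for every $n$. Hence (7) determines $\sigma_n,\kappa_n,\rho_n,\Pi_n$ and finally $U_n$, with no resonance.

The residual of (3c) is self-adjoint with respect to $\gamma$. Its lowest non-zero coefficient is thus self-adjoint with respect to $a$, and $\gamma_n$ comes out symmetric. Therefore there is exactly one series (5) that solves all ten Einstein equations together with (2).

**The first order** – For $\tau_0=0$ we have $\beta=\sqrt3\,\zeta_0$. The only sources at $n=1$ are the curvature terms, and
$$\sigma_1=-\frac{\mathring R}{c_1},\quad\kappa_1=-\frac{2+6w-3\beta}{8(1+q)}R,\quad\rho_1=x\kappa_1+\frac R2,\quad U_1=-\frac{4w-\beta q}{8xc_1(1+q)}\,dR. \tag{9}$$
For radiation this gives $\rho_1=-\frac12x(2-x)^2\operatorname{tr}\gamma_1$, in agreement with [6, 7].

**The approximate solution** – By Borel's lemma, there are smooth functions $\bar\gamma,\bar\rho,\bar\Pi,\bar U$ of $(z,y)$ whose Taylor series at $z=0$ is (5). They define a synchronous metric $\bar g$ and a fluid.

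We call a quantity *flat* if it is $O(t^M)$ for every $M$, together with its derivatives up to the order under consideration. The barred fields satisfy (1) and (2) up to flat errors. By the Bianchi identities, the same is true of $\nabla^\mu T_{\mu\nu}=0$.

**Uniqueness of the expansion** – No other exponent can appear. Suppose that a solution approaches $(a,\rho_0,\Pi_0,0)$ at a rate $O(t^\delta)$, $0<\delta\le q$, together with sufficiently many $D$- and space derivatives. Its difference from the barred fields obeys (7) with $nq$ replaced by $D$. The error terms are either flat, or bounded by $t^\delta$ times the difference and its derivatives.

The elimination above then leaves the operators
$$D+3\ell-1,\qquad(D+1)\big(\tau_*D+m+\tfrac32x\beta\tau_*\big),\qquad\tau_*D+m,$$
acting on the differences of $\sigma$, $\kappa$ and $\hat\Pi$. All their characteristic exponents are negative. Integration from $t=0$ thus improves a bound $O(t^\alpha)$ on the difference to $O(t^{\alpha+\delta})$, at the cost of a fixed number of derivatives. Iterating, the solution agrees with (5) to any prescribed order.

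## 4. Construction of the exact solutions

We now correct the approximate solution by flat terms. Solving for a rapidly decaying remainder is a standard Fuchsian strategy [12], but it normally relies on hyperbolicity or analyticity. We use instead the positivity notion of Friedrichs [13], whose nonlinear theory goes back to Moser [14, 15]. The version we need is proved below.

**Reduction to a symmetric system** – Since $\Sigma$ is parallelizable, it carries a global $a$-orthonormal frame $E_A$. With $s=\ln t$ and $\epsilon=t^{q/2}$, we define
$$e_0=\partial_s,\qquad e_A=\epsilon E_A,\qquad g(e_\mu,e_\nu)=t^2\hat g_{\mu\nu},\qquad u=t^{-1}v^\mu e_\mu.$$
The unknown metric $g$ is not assumed synchronous at this stage. We have $[e_0,e_A]=\frac q2e_A$, and $[e_A,e_B]$ is $\epsilon$ times a combination of the $e_C$ with coefficients depending only on $y$.

We call a function *regular* if it is smooth in $(\epsilon,y)$ up to $\epsilon=0$, smooth in the unknowns, and independent of $y$ at $\epsilon=0$. Regular functions of $(\epsilon,y)$ stay regular under $e_0=\frac q2\epsilon\partial_\epsilon$ and $e_A$. By Koszul's formula, the connection coefficients $\omega^\alpha_{\mu\nu}$ of $g$ in this frame are regular functions of $\hat g$ and $e_\mu\hat g$.

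We use the wave gauge relative to $\bar g$ [16], replacing (1) by
$$R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}=T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\alpha_\alpha,\qquad\Gamma^\alpha=g^{\mu\nu}(\omega-\bar\omega)^\alpha_{\mu\nu}. \tag{10}$$
The powers of $t$ cancel in the frame components of (10). It says that $\hat g^{\mu\nu}e_\mu e_\nu\hat g$ is a regular function of $\hat g$, $e_\mu\hat g$, $\hat\rho$, $\hat\Pi$ and $v$. Introducing independent unknowns $Q_\mu$ for $e_\mu\hat g$, we write it as
$$\begin{aligned}e_0\hat g&=Q_0,\\-\hat g^{00}e_0Q_0-2\hat g^{0A}e_AQ_0-\hat g^{AB}e_AQ_B&=F_g,\\\hat g^{AB}(e_0Q_B-e_BQ_0)&=\tfrac q2\,\hat g^{AB}Q_B.\end{aligned} \tag{11}$$

The normalization of $u$ makes $v^0$ a smooth function of $\hat g$ and $v^A$. The three vectors $J_A^\mu=\partial v^\mu/\partial v^A$ span $u^\perp$. Energy conservation, eq. (2), and the Euler equation contracted with $J_A$ become
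$$\begin{aligned}\frac{w}{\hat\rho+\hat P}\,v^\mu e_\mu\hat\rho+wJ^\mu_Ae_\mu v^A&=F_\rho,\\\frac{\tau_0}{\zeta_0\hat\rho}\,v^\mu e_\mu\hat\Pi+J^\mu_Ae_\mu v^A&=F_\Pi,\\(\hat\rho+\hat P)\,\hat g(J_A,J_B)\,v^\mu e_\mu v^B+J_A^\mu e_\mu(w\hat\rho+\hat\Pi)&=F_A.\end{aligned} \tag{12}$$
All the $F$'s are regular functions of $V=(\hat g,Q_\mu,\hat\rho,\hat\Pi,v^A)$. When $\tau_0=0$, $F_\Pi$ equals $-\hat\Pi/(\zeta_0\hat\rho^{1/2})$ plus terms independent of $\hat\Pi$.

By inspection, (11) and (12) form a system with symmetric matrices,
$$\mathbf A^\mu(V)\,e_\mu V=F(\epsilon,y,V). \tag{13}$$
For $\tau_0=0$, the $\Pi\Pi$ entry of $\mathbf A^0$ vanishes, while its row contains the $J^0_A$. Thus $\mathbf A^0$ is indefinite wherever $u$ is not normal to the slices, and (13) is not symmetric hyperbolic.

**Positivity** – The barred fields give a regular $\bar V(\epsilon,y)$ which solves (13) up to a flat error. At $\epsilon=0$ it takes a constant value $V_0$, with $\hat g$ equal to the Minkowski matrix and $Q_\mu=v^A=0$. Setting $V=\bar V+Z$, Taylor's formula gives
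$$\mathbf A^\mu(\bar V+Z)\,e_\mu Z+\mathbf B(\epsilon,y,Z)Z=f, \tag{14}$$
with $\mathbf B$ regular and $f(\epsilon,y)$ flat.

Since $e_\mu\bar V=O(\epsilon)$, the limiting matrices are
$$\mathbf A_0=\mathbf A^0(V_0)=\operatorname{diag}\Big(I,\ \frac wx,\ \frac{\tau_0}{\zeta_0\rho_0},\ xI\Big)\ge0,\qquad\mathbf B_0=\mathbf B(0,y,0)=-\partial_VF(0,y,V_0).$$
The matrix $\mathbf A_0$ has a kernel only for $\tau_0=0$, namely the $\Pi$ direction. In that case, the $\Pi\Pi$ entry of $\mathbf B_0$ is $1/(\zeta_0\sqrt{\rho_0})>0$. So the viscosity provides positivity in the one direction where $\mathbf A_0$ lacks it. By the Cauchy–Schwarz inequality, we can fix $N\ge1$ and $c>0$ such that
$$\mathbf C=N\mathbf A_0+\mathbf B_0\qquad\text{satisfies}\qquad Y\cdot\mathbf CY\ge2c|Y|^2. \tag{15}$$

We put $Z=e^{Ns}W$ and extend the problem to the whole cylinder $\mathbb R\times\Sigma$, so that no boundary condition is needed. Let $\chi$ be a translate of a fixed smooth cutoff, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge s_0+1$. Define
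$$\mathcal L_WY=(\mathbf A_0+\mathbf S^0)\partial_sY+\mathbf S^AE_AY+(\mathbf C+\mathbf S^*)Y,$$
$$\mathbf S^0=\chi(\mathbf A^0-\mathbf A_0),\qquad\mathbf S^A=\chi\epsilon\mathbf A^A,\qquad\mathbf S^*=\chi(N\mathbf A^0+\mathbf B-\mathbf C),$$
where the matrices are evaluated at $Z=e^{Ns}W$. For $s\le s_0$, eq. (14) is equivalent to
$$\mathcal L_WW=f_0,\qquad f_0=\chi e^{-Ns}f. \tag{16}$$

Fix an even integer $r\ge k+8$. Let $\mathsf H=1-\partial_s^2-\Delta$, and let $\|Y\|_r=\|\mathsf H^{r/2}Y\|_{L^2}$ be the norm of $H^r(\mathbb R\times\Sigma)$.

Each $\mathbf S$ has the form $\chi\,\Phi(\epsilon,y,e^{Ns}W)$, with $\Phi$ smooth and $\Phi(0,y,0)=0$. The part $\chi\Phi(\epsilon,y,0)$ has $H^r$ norm $O(e^{qs_0/2})$. For $\|W\|_r\le1$, the rest has norm $O(e^{Ns_0})$, by the Moser composition estimate [17].

Hence, given $\delta>0$, we can take $s_0$ so negative that, for all $W,W'$ in the unit ball of $H^r$,
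$$\|\mathbf S[W]\|_r\le\delta,\qquad|\mathbf S[W]-\mathbf S[W']|\le\delta|W-W'|,\qquad\|f_0\|_r\le\delta. \tag{17}$$
In what follows, $C$ denotes constants independent of $s_0$ and $\delta$.

**The linear problem** – Fix $W$ in the unit ball and write $\mathcal L=\mathcal L_W$. The matrices $\mathbf A_0,\mathbf S^0,\mathbf S^A$ are symmetric, and $H^r\subset C^1$. Integration by parts and (15) then give, for small $\delta$,
$$\langle\mathcal LY,Y\rangle\ge(2c-C\delta)\|Y\|_0^2\ge c\|Y\|_0^2,\qquad Y\in H^1. \tag{18}$$
The differential operator $\mathsf H^{r/2}$ commutes with $\mathbf A_0\partial_s+\mathbf C$. Since $H^{r-1}$ is an algebra, Leibniz's rule gives $\|[\mathsf H^{r/2},\mathcal L]Y\|_0\le C\delta\|Y\|_r$. After decreasing $\delta$, we obtain
$$\langle\mathsf H^{r/2}\mathcal LY,\mathsf H^{r/2}Y\rangle\ge c\|Y\|_r^2,\qquad Y\in H^{r+1}. \tag{19}$$

Let $\pi_n$ be the spectral projection of $\mathsf H$ onto $[0,n]$. On its range, $\pi_n\mathcal L$ is bounded and, by (18), coercive. The Lax–Milgram lemma gives $Y_n=\pi_nY_n$ with $\pi_n\mathcal LY_n=\pi_nf_0$. Pairing with $\mathsf H^rY_n$ and using (19), we find $\|Y_n\|_r\le\delta/c$. A weak limit $Y$ of the $Y_n$ solves $\mathcal LY=f_0$ and obeys the same bound.

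**The nonlinear problem** – Take $\delta\le c$, set $W_0=0$, and solve $\mathcal L_{W_j}W_{j+1}=f_0$. All the iterates lie in the unit ball of $H^r$. By (17) and (18),
$$c\|W_{j+1}-W_j\|_0\le\|(\mathcal L_{W_j}-\mathcal L_{W_{j-1}})W_j\|_0\le C\delta\|W_j-W_{j-1}\|_0.$$
For small $\delta$, the sequence converges in $L^2$, and by interpolation in $H^{r-1}$. Its limit $W\in H^r$ solves (16).

**Decay of the correction** – Let $M>0$. Since $|\mathbf S^0|\le Ce^{qs/2}$, there is $s_1$ such that $M|\mathbf S^0|\le c/2$ for $s\le s_1$. For $s_2<s_1$, let
$$\phi(s)=M\max\{s_2,\min(s,s_1)\}.$$
The function $Y=e^{-\phi}W$ lies in $H^1$ and satisfies
$$\mathcal L_WY+\phi'(\mathbf A_0+\mathbf S^0)Y=e^{-\phi}f_0.$$
We have $\phi'\mathbf A_0\ge0$ and $|\phi'\mathbf S^0|\le c/2$. Hence (18) yields $\frac c2\|e^{-\phi}W\|_0\le\|e^{-\phi}f_0\|_0$.

The right-hand side stays bounded as $s_2\to-\infty$, because $f_0$ is flat. Thus $e^{-Ms}W$ is square integrable near $s=-\infty$, for every $M$. We interpolate with the $H^r$ bound on the slabs $[s-1,s]\times\Sigma$ and use $H^{r-1}\subset C^{r-4}$. It follows that $V-\bar V$ is flat in $C^{r-4}$.

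**Recovering the Einstein equations** – From (11), we get $Q_0=e_0\hat g$ and
$$\partial_s(Q_A-e_A\hat g)=\tfrac q2(Q_A-e_A\hat g).$$
The only flat solution of this equation is zero, so $Q_\mu=e_\mu\hat g$. Hence, for $s\le s_0$, the fields satisfy (10), (2) and $\nabla^\mu T_{\mu\nu}=0$. The Bianchi identities then give
$$\Box\Gamma_\nu+R_\nu{}^\mu\Gamma_\mu=0.$$

We write this equation in first-order form, as in (11). It becomes a linear homogeneous symmetric system for $\Gamma(e_\nu)$ and its frame derivatives. Its coefficients are bounded in $C^1$, and this time the matrix multiplying $\partial_s$ is uniformly positive. Its energy on $\Sigma$ thus obeys
$$\mathcal E(s)\le e^{C(s-s')}\mathcal E(s'),\qquad s'<s. \tag{20}$$
Now $\Gamma$ vanishes for $g=\bar g$, so it is flat. Letting $s'\to-\infty$ gives $\Gamma=0$, and (10) reduces to (1).

**Return to the synchronous frame** – Consider geodesics of $g$ with affine parameter $\tilde t=e^{\tilde s}$, and write their tangent as $\partial_{\tilde s}=p^\mu e_\mu$. They satisfy
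$$\frac{ds}{d\tilde s}=p^0,\qquad\frac{dy}{d\tilde s}=\epsilon\,p^AE_A,\qquad\frac{dp^\alpha}{d\tilde s}=p^\alpha-\omega^\alpha_{\mu\nu}p^\mu p^\nu.$$
This is a system $\xi'=\mathcal V(\xi)$ for $\xi=(s,y,p)$. For $s\le s_0$ and bounded $p$, the field $\mathcal V$ is bounded in $C^{r-4}$.

Since $\bar g$ is synchronous, the curves $\bar\xi=(\tilde s,y,(1,0,0,0))$ solve this system up to a flat error. In each chart of a finite atlas, we solve
$$\eta(\tilde s,y)=\int_{-\infty}^{\tilde s}\big[\mathcal V(\bar\xi+\eta)-\bar\xi'\big]$$
in the norm $\sup e^{-M\tilde s}\|\eta(\tilde s,\cdot)\|_{C^{r-5}}$. For $M$ large and $\tilde s$ negative enough, the right-hand side is a contraction of the unit ball, with constant $O(1/M)$. By uniqueness, the curves $\bar\xi+\eta$ depend neither on $M$ nor on the chart. So $\eta$ is flat.

The position part of $\bar\xi+\eta$ differs from the identity map by flat terms, and is therefore an embedding for small $\tilde t$. We pull the solution back by this map and drop the tildes. The new fields are $C^k$ and still differ from the barred ones by flat terms.

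Along each geodesic $g_{tt}$ is constant, and $g_{tt}+1$ is flat, so $g_{tt}=-1$. The geodesic equation then gives $\partial_tg_{ti}=0$, and flatness gives $g_{ti}=0$. The frame is exactly synchronous, and (5) holds.

Finally, let $\tau_0>0$. Then (13) is symmetric hyperbolic near $t=0$, as expected from [18]. The estimate (20) applies to the difference of two solutions, so those built with different $r$ coincide near $t=0$. A $C^1$ solution of a quasilinear symmetric hyperbolic system keeps its Sobolev regularity [17], so the solution is smooth on its whole interval. The same uniqueness argument applies to the geodesic map.

Therefore, every smooth 3-metric is the limit of an exact viscous QI solution, and (i) is proved.

## 5. Rotation of the viscous fluid

A perfect fluid with $p=w\rho$ which emerges from an isotropic singularity is irrotational, by a theorem of Goode [19]. On the other hand, non-parallel gradients of density and pressure are a known source of vorticity [20]. We show that viscosity switches this source on. In this Section $\tau_0=0$, and it suffices to work with the series (5).

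The vectors $\mathcal D_i=\partial_i+(U_i/u^0)D$ span $u^\perp$. We write $\mathcal Df=\mathcal D_if\,dy^i$ and define the vorticity as
$$\Omega=\tfrac12\,du(\mathcal D_i,\mathcal D_j)\,dy^i\wedge dy^j.$$
The Euler equation reads $i_u\,du=-(dP+\dot Pu)/(\rho+P)$, where $\dot P=u^\mu\partial_\mu P$. We take its exterior derivative, restrict it to $u^\perp$, and use $P=w\rho-\zeta_0\sqrt\rho\,\theta$. This gives
$$\pounds_u\Omega+\frac{\dot P}{\rho+P}\,\Omega=\frac{\mathcal D\rho\wedge\mathcal DP}{(\rho+P)^2}=\frac{3\zeta_0\sqrt\rho}{2\theta(\hat\rho+\hat P)^2}\;X\wedge Y, \tag{21}$$
where
$$X=t^2\mathcal D\rho,\qquad Y=t^2\mathcal D(t^{-2}S),\qquad S=\hat\rho-\tfrac13\hat\theta^2.$$
Let $tz^n\Omega_n$ be the first non-zero term of $\Omega$. The left-hand side of (21) then starts with $(1+nq-2P_0/x)z^n\Omega_n=c_nz^n\Omega_n$. The factor in front of $X\wedge Y$ tends to $\beta/(2x^2)$.

**The source term** – By (9), all first-order scalars are multiples of $R$, and $U_1$ is a multiple of $dR$. Let $\equiv$ denote equality modulo constant multiples of $R^2$ or $R\,dR$. Such terms will disappear in the wedge product with $dR$.

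Since $u^0=1+O(z^3)$, the energy and Euler equations at orders $n=1,2$ are
$$(nq-2)\rho_n+3\ell(\rho_n+P_n)+x\theta_n\equiv0,\qquad xc_nU_n+dP_n\equiv0,$$
with exact equality for $n=1$. As $S_n\equiv\rho_n-x\theta_n$, the first relation reads $c_n\rho_n+3\ell P_n\equiv S_n$. Hence
$$X_n\equiv d\rho_n-2\rho_0U_n\equiv\frac{dS_n}{c_n},\qquad Y_n\equiv dS_n.$$
The order $z^2$ of $X\wedge Y$ vanishes. Using $c_2-c_1=q$, we are left with
$$X\wedge Y=z^3\frac{q}{c_1c_2}\,dS_1\wedge dS_2+O(z^4).$$

From (3a), we have
$$S=\tfrac12zR[\gamma]-\tfrac12z^2|\sigma_1|^2-xz^2\operatorname{div}U_1+O(z^3),$$
so $S_1=R/2$. By (7a) and (9), the coefficient of $z$ in $R[\gamma]$ is
$$\operatorname{div}(\operatorname{div}\gamma_1-d\operatorname{tr}\gamma_1)-R^{ij}(\gamma_1)_{ij}\equiv-\frac{2x}q\operatorname{div}U_1+\frac{2|\mathring R|^2}{qc_1}.$$
Since $2c_1-q=2x$, we obtain
$$S_2\equiv\frac{x}{qc_1^2}\big(|\mathring R|^2+\lambda\Delta R\big),\qquad\lambda=\frac{c_1(4w-\beta q)}{8x}.$$
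Substituting in (21),
$$\Omega=\frac{\sqrt3\,\zeta_0}{4x\,c_1^3c_2c_3}\;t^{1+3q}\Big[dR\wedge d\big(|\mathring R|^2+\lambda\Delta R\big)+O(z)\Big]. \tag{22}$$

For radiation, $\lambda=(x+2)(x^2-2x+2)/(12x^2)>0$. The non-vanishing of the leading term at a given point is an open condition on $a$. To see that it is dense, we make two small conformal changes $a\to e^{2\varphi}a$.

A function $\varphi$ that is cubic at the point shifts $dR$ there by $-4\,d\Delta\varphi$, so we can arrange $dR\ne0$. A quintic $\varphi$ then leaves $dR$ and $d|\mathring R|^2$ unchanged at the point. It shifts $d\Delta R$ by the arbitrary covector $-4\,d\Delta^2\varphi$, so we can make the wedge product non-zero.

Therefore, viscous radiation generically rotates at arbitrarily early times, and (iii) is proved. The effect starts at third order in the curvature of $a$, which is why it is absent from the two-term solution of [6, 7].

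**Comments on the result** – It was suggested in [6] that a finite relaxation time amounts to a redefinition of $\zeta_0$. Eq. (6) confirms this at zeroth order, with $\zeta_0\to\zeta_0/m$. Eq. (4) shows that relaxation lowers the threshold, and that no admissible viscosity remains for $\tau_0\ge\sqrt3/2$. For $\tau_0>0$, the squared sound speed tends to $w+3x\zeta_0/(4\tau_0)$ at the singularity. The Theorem includes the causal range, where this is below one, but does not require it.

The construction has some limits. In Eckart's theory the regularity $k$ is arbitrary but finite, and our interval of existence depends on it. We have proved uniqueness of the expansion, not of the exact solution. The solutions depend on the three physical functions contained in $a$, as in [1], and no stability is claimed. Finally, for $\tau_0>0$ we have not treated the branch with positive viscous pressure, which has no counterpart in Eckart's theory.

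## References

[1] E. M. Lifshitz, I. M. Khalatnikov, Adv. Phys. **12** (1963) 185.

[2] I. M. Khalatnikov, A. Yu. Kamenshchik, A. A. Starobinsky, Class. Quantum Grav. **19** (2002) 3845.

[3] R. P. A. C. Newman, Proc. R. Soc. Lond. A **443** (1993) 473, 493; C. M. Claudel, K. P. Newman, ibid. **454** (1998) 1073.

[4] K. Anguige, K. P. Tod, Ann. Phys. **276** (1999) 257, arXiv:gr-qc/9903008.

[5] J. M. Heinzle, P. Sandin, *The initial singularity of ultrastiff perfect fluid spacetimes without symmetries*, arXiv:1105.1643.

[6] N. Carlevaro, G. Montani, *Study of the quasi-isotropic solution near the cosmological singularity in presence of bulk-viscosity*, arXiv:0711.1952.

[7] G. Montani, N. Carlevaro, F. Cianfrani, V. Lacquaniti, *Perspectives in Cosmology, Gravitation and Multidimensions*, arXiv:0904.0568, Sec. 4.

[8] M. Giovannini, *Non-linear curvature inhomogeneities and backreaction for relativistic viscous fluids*, arXiv:1503.08739.

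[9] V. A. Belinski, *On the stabilization of the Friedmann Big Bang by the shear stresses*, arXiv:1310.5112.

[10] W. A. Hiscock, L. Lindblom, Phys. Rev. D **31** (1985) 725.

[11] V. A. Belinskii, E. S. Nikomarov, I. M. Khalatnikov, Sov. Phys. JETP **50** (1979) 213.

[12] A. D. Rendall, Class. Quantum Grav. **17** (2000) 3305; E. Ames, F. Beyer, J. Isenberg, P. G. LeFloch, Ann. Henri Poincaré **14** (2013) 1445.

[13] K. O. Friedrichs, Comm. Pure Appl. Math. **11** (1958) 333.

[14] J. Moser, Ann. Scuola Norm. Sup. Pisa **20** (1966) 265.

[15] K. Tso, Ann. Inst. H. Poincaré Anal. Non Linéaire **9** (1992) 339.

[16] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press (2009), Ch. VI.

[17] M. E. Taylor, *Partial Differential Equations III*, Springer (1996), Chs. 13 and 16.

[18] F. S. Bemfica, M. M. Disconzi, J. Noronha, Phys. Rev. Lett. **122** (2019) 221602.

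[19] S. W. Goode, Gen. Rel. Grav. **19** (1987) 1075.

[20] A. J. Christopherson, K. A. Malik, D. R. Matravers, Phys. Rev. D **79** (2009) 123523.
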